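\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Po}{\mathrm{Po}}

\title{Optimal packings of pairwise Hamiltonian matchings in sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that for some $\varepsilon>0$ the random graph process on an even number $n$ of vertices asymptotically almost surely has the following property, for all $k\le n^\varepsilon$ at once. As soon as its minimum degree reaches $k$, it contains $k$ perfect matchings, every two of which form a Hamilton cycle. We also answer a related question of Glock, Lichev, and Sgueglia.
\end{abstract}

\section{Introduction}

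Call a family of perfect matchings a \emph{Kotzig family} if the union of any two of its members is a Hamilton cycle. The members of such a family are edge-disjoint, so a graph $G$ has no Kotzig family of size larger than its minimum degree $\delta(G)$. The perfect $1$-factorization conjecture says that complete graphs attain this bound.

\begin{conj}[\cite{Ko}]\label{conj:Kotzig}
For every even $n\ge4$, the graph $K_n$ contains a Kotzig family of size $n-1$.
\end{conj}

This is known when $n-1$ or $n/2$ is prime~\cite{An,Ko}, but to our knowledge it is open in general. We study the same question for random graphs. Add the edges of $K_n$ one at a time in a uniformly random order, and let $G_{(k)}$ be the first graph of minimum degree $k$ in this process. Does $G_{(k)}$ contain a Kotzig family of size $k$ asymptotically almost surely (a.a.s.)?

If the matchings are merely split into pairs and each pair is to form a Hamilton cycle, we arrive at the familiar problem of packing Hamilton cycles. Bollob\'as and Frieze~\cite{BF} solved it in $G_{(k)}$ for fixed $k$. Growing degrees took over twenty-five years more. Frieze and Krivelevich~\cite{FK} conjectured that $G\sim G(n,p)$ a.a.s.\ has $\lfloor\delta(G)/2\rfloor$ edge-disjoint Hamilton cycles for every $p$. Krivelevich and Samotij~\cite{KS} proved this for $\log n/n\le p\le n^{-1+\varepsilon}$, and the denser cases are due to Knox, K\"uhn, and Osthus~\cite{KKO} and to K\"uhn and Osthus~\cite{KO}.

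For Kotzig families, the results that we know of concern a fixed number $k$ of matchings. Glock and Sgueglia~\cite{GS} found a family of size $k$ in $G(n,p)$ for $p\ge C(k)\log n/n$. Very recently, Glock, Lichev, and Sgueglia~\cite{GLS} proved the hitting time version. Our main theorem allows $k$ to be a power of $n$ and treats all such $k$ together.

\begin{thm}\label{thm:main}
There is a constant $\varepsilon>0$ such that, for even $n$, a.a.s.\ $G_{(k)}$ contains a Kotzig family of size $k$ for every $1\le k\le n^\varepsilon$. In particular, if $p\le n^{-1+\varepsilon}/2$, then $G\sim G(n,p)$ a.a.s.\ contains a Kotzig family of size $\delta(G)$.
\end{thm}

Pairing up the matchings recovers the theorem of~\cite{KS} for even $n$, with a smaller $\varepsilon$. Glock, Lichev, and Sgueglia~\cite{GLS} also asked whether, given a fixed number of edge-disjoint perfect matchings, $G_{(1)}$ a.a.s.\ has a perfect matching that forms a Hamilton cycle with each of them. The answer is yes, even for polynomially many matchings.

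\begin{thm}\label{thm:given}
There is a constant $\varepsilon>0$ such that the following holds for even $n$. If $F_1,\dots,F_k$ are edge-disjoint perfect matchings of $K_n$ and $k\le n^\varepsilon$, then a.a.s.\ $G_{(1)}$ contains a perfect matching $M$ such that every $M\cup F_i$ is a Hamilton cycle.
\end{thm}

Our $\varepsilon$ is very small, and we have not tried to optimize it. The absorbing structure that we use has more than $k^2$ vertices, so the method says nothing about dense graphs or about Conjecture~\ref{conj:Kotzig} itself.

The proof rests on the main idea of~\cite{KS}: a matching that is extracted from a random graph without looking at vertex labels is uniformly distributed, so it forms few cycles with any matching independent of it. (Ferber and Mond~\cite{FM} use a similar relabeling in digraphs.) Two difficulties arise here. First, we need few cycles for all $\binom k2$ pairs, including pairs taken from the same part of the graph. We get this by replacing exact symmetry with approximate invariance under switchings, in the sense of~\cite{MW}. Second, altering one matching affects $k-1$ unions. We therefore plant switches that act on one union only, and use the idea of~\cite{KS} to spread them over all the cycles of that union.

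The treatment of vertices of small degree and the sprinkling in Section~\ref{sec:complete} also follow~\cite{KS}. Absorption was first applied to this problem in~\cite{GS}. Our switches are modeled on the usual absorber made of a cycle and paths across it, and our way of joining vertices by growing trees is also standard; see, e.g.,~\cite{Mo}.

Section~\ref{sec:prelim} contains the tools. Both theorems are proved in Section~\ref{sec:proof}, which opens with an outline.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

The vertex set is $V=\{1,\dots,n\}$, where $n$ is even and large. For a matching $M$, we write $M(v)$ for the partner of $v$. The union of two matchings is a multigraph, so a common edge counts as a cycle. We fix constants
\[
0<\varepsilon\ll\gamma\ll c\ll a\ll\lambda\ll\beta\ll1,\qquad L=\lceil40/\lambda\rceil,\qquad \eta=1/(20L).
\]
An event is \emph{likely} if it fails with probability $O(n^{-\gamma/4})$. It holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $n^{-\omega(1)}$. Logarithms are natural unless a base is shown, and we ignore rounding where it is harmless.

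\subsection{Large deviations and the minimum degree}

By Chernoff's inequality we mean the bound
\[
P(|X-\Ex X|\ge x)\le2\exp\left(-\frac{x^2}{2(\Ex X+x)}\right),
\]
valid when $X$ is Poisson or is a sum of independent variables with values in $[0,1]$; see~\cite[Chapter~2]{JLR}. Given $1\le k\le n^\varepsilon$, define $\mu$, $D$, and $\mu_1$ by
\[
P(\Po(\mu)<k)=n^{-0.99},\qquad D=\sqrt{\mu\log n},\qquad \mu_1=\mu-2\beta D.
\]

\begin{lemma}\label{lem:mu}
We have $0.99\log n\le\mu\le n^{2\varepsilon}$, $k\le\mu-D/2$, and $P(\Po(\mu_1)\le k+\beta D)\le n^{-0.97}$.
\end{lemma}

\begin{proof}
Clearly $\mu>k$ and $e^{-\mu}\le n^{-0.99}$. For $0\le x\le m$, let $I(x,m)=\int_x^m\log(m/u)\,du$. This lies between $(m-x)^2/(2m)$ and $(m-x)^2/m$. The exponential moment bound gives $P(\Po(m)\le x)\le e^{-I(x,m)}$. For an integer $x$ and $m\ge1$, Stirling's formula gives $P(\Po(m)=x)\ge e^{-I(x,m)}/(3\sqrt m)$.

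Let $x=k-1$. The first bound yields $\mu-x\le2D$, and so $\mu\le\max\{2k,16\log n\}$. The second then yields $I(x,\mu)\ge0.98\log n$, and so $k\le\mu-D/2$.

Raising $x$ by at most $2\beta D$ lowers $I(x,\mu)$ by at most $\int_x^{x+2\beta D}\log(\mu/u)\,du$. If $x\ge\mu/2$, this is at most $8\beta\log n$. Otherwise $\mu<16\log n$, and it is $O(\beta\log(1/\beta)\log n)$. Lowering $\mu$ to $\mu_1$ costs at most a further $2\beta D(\mu-x)/\mu\le4\beta\log n$. Hence $I(k+\beta D,\mu_1)\ge0.97\log n$.
\end{proof}

\subsection{Cycles in the union of two matchings}

\begin{lemma}\label{lem:uniform}
Let $F$ be a perfect matching on $2s\le n$ points, and let $N$ be a uniformly random perfect matching on the same points.
\begin{enumerate}[(i)]
\item $F\cup N$ is a single cycle with probability at least $1/(2s)$.
\item W.o.p., $F\cup N$ has at most $\log^2n$ cycles.
\item The edges of $F$ can be listed, one cycle after another and in the order of traversal, so that the list is a uniformly random ordering of $F$.
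\end{enumerate}
\end{lemma}

\begin{proof}
Trace the cycles, starting each from a uniformly random unvisited edge of $F$. When $j$ edges are unvisited, the next edge of $N$ closes the current cycle with probability $1/(2j+1)$, whatever the past. In either case the next edge of $F$ is uniform among the unvisited ones. This gives (iii). It gives (ii) by Chernoff's inequality, and (i) because $\prod_{j=1}^{s-1}2j/(2j+1)\ge1/(2s-1)$.
\end{proof}

The next lemma needs much less than uniformity.

\begin{lemma}\label{lem:switching}
Let $M$ and $M'$ be random matchings. Suppose that $M$ has at most $n$ edges, which are labeled, oriented, and divided into at most $R$ classes. For any two labels $e,f$, suppose that the event ``$e$ and $f$ are edges of $M$ in the same class'' has an involution that
\begin{enumerate}[(i)]
\item exchanges the heads of $e$ and $f$, and changes nothing else in $M$, $M'$, or the classes;
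\item distorts probabilities by a factor of at most $K$.
\end{enumerate}
Call a cycle of $M\cup M'$ short if it has at most $\ell$ edges of $M$. If $h\ge2\ell$, then the expected number of edges of $M$ on short cycles is at most $Rh+4K\ell n/h$.
\end{lemma}

\begin{proof}
At most $Rh$ edges lie in classes of size less than $h$. Let $Z$ count the other edges $e$ that lie on a short cycle $C$. For each such $e$, at least $h/2$ edges $f$ of its class lie outside $C$. After the involution is applied, the path $C-e$ joins $e$ to $f$. So $f$ is among the first $\ell$ edges of $M$ that follow $e$ in one of the two directions. Every outcome has at most $2\ell n$ such pairs $(e,f)$. Therefore $(h/2)\Ex Z\le2K\ell n$.
\end{proof}

\subsection{Edge colorings of bipartite graphs}

Let $Z(H)$ be the number of proper edge colorings of $H$ with colors $1,\dots,\kappa$. The following is a counting form of the proof of K\H{o}nig's theorem.

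\begin{lemma}\label{lem:Kempe}
If $H$ is a bipartite multigraph with maximum degree at most $\kappa$ and $e\in E(H)$, then $Z(H-e)/\kappa\le Z(H)\le\kappa Z(H-e)$.
\end{lemma}

\begin{proof}
The upper bound is clear. Let $e=xy$. Given a coloring of $H-e$, choose a color $i$ missing at $x$ and a color $j$ missing at $y$. If $i\ne j$, exchange $i$ and $j$ on the maximal path in these colors that starts at $y$. This path avoids $x$, as $H$ is bipartite. Now give $e$ the color $i$. The original coloring is determined by the new one and by $j$.
\end{proof}

\section{Proofs of the theorems}\label{sec:proof}

Fix $k\le n^\varepsilon$. Since $\varepsilon\ll\gamma$, Theorem~\ref{thm:main} will follow by the union bound once we show that $G_{(k)}$ is likely to contain a Kotzig family of size $k$. A cycle in the union of two of our matchings is called \emph{bicolored}.

\subsection{Outline}

We split the edges into a main layer, a thin layer of boosters, and a thin reserve (Section~\ref{sec:split}). The rest of the proof has two parts.

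\medskip\noindent{\bf Part I.}
In Section~\ref{sec:bulk}, we find $k$ almost perfect matchings in the main layer with few bicolored cycles. The boosters make them perfect. We then mark an edge on every bicolored cycle, so that the marked edges are disjoint and their ends have many reserve edges.

\medskip\noindent{\bf Part II.}
In Section~\ref{sec:repair}, we use the reserve to rebuild the matchings one at a time, making each Hamiltonian with all the others. We plant switches, destroy the short cycles, and then replace many edges by an essentially uniform random matching. After this, almost every cycle passes through a switch. We break the few that do not, and flip switches to merge all cycles.

\subsection{Splitting the random graph}\label{sec:split}

Attach to every ordered pair $(u,v)$, with $u=v$ allowed, an independent Poisson process of rate $1/(2n)$. Its points are \emph{arcs} with tail $u$ and head $v$. Let $G(t)$ be the simple graph formed by the arcs that arrive by time $t$. Then $G(t)\sim G(n,1-e^{-t/n})$, and $G_{(k)}=G(t_k)$, where $t_k$ is the first time at which the minimum degree is $k$. The second assertion of Theorem~\ref{thm:main} thus follows from the first.

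The \emph{main layer} consists of the arcs that arrive by time $\mu_1$. Let
\[
S=\{v:\deg_{G(\mu_1)}(v)\le k+\beta D\},
\]
and let $G_0$ be $G(\mu_1)$ together with all edges of $G(t_k)$ that meet $S$. The graph $G_0$ is determined by the main layer and the arcs that meet $S$, and $\delta(G_0)\ge k$.

Among the arcs inside $V\setminus S$, those arriving in $(\mu_1,\mu-\beta D]$ are the \emph{boosters}, and those arriving in $(\mu-\beta D,\mu]$ form the \emph{reserve}. Let $G_1$ be $G_0$ together with the boosters.

Put $\Lambda=\lfloor(\beta/10)\log n\rfloor$. A vertex of $V\setminus S$ is \emph{poor} if it is the tail of fewer than $2\Lambda$ reserve arcs, and \emph{good} otherwise. Each good vertex has two \emph{batches} of $\Lambda$ reserve arcs. Given $G_1$ and the set of good vertices, the heads of all these arcs are independent and uniform in $V\setminus S$.

\begin{lemma}\label{lem:typical}
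The following properties are likely.
\begin{enumerate}[(P1)]
\item $\mu<t_k\le10\mu$ and $\Delta(G(10\mu))\le30\mu$.
\item $|S|\le n^{0.1}$, and no path of $G(10\mu)$ with at most $L$ vertices has two vertices in $S$.
\item Every set of $u\le n^{1-a/4}$ vertices spans at most $(1+\eta)u$ edges of $G(10\mu)$.
\item At most $n^{1-\lambda/2}$ vertices are poor. Every path of $G_1$ with $L$ vertices has fewer than $\lceil2/\lambda\rceil$ poor vertices, and every cycle of $G_1$ with fewer than $L$ vertices has none.
\end{enumerate}
\end{lemma}

\begin{proof}
For $t,j\le10\mu$, a vertex has exactly $j$ neighbors in $G(t)$ among $n-O(1)$ specified vertices with probability $(1+o(1))P(\Po(t)=j)$. So $G(\mu)$ has $(1+o(1))n^{0.01}$ vertices of degree less than $k$ in expectation. Disregarding the edge between two vertices shows that their joint probability of having such degrees is at most $1+O(\mu/n)$ times the product of the individual ones. Chebyshev's inequality now gives $t_k>\mu$. The rest of (P1) follows from Chernoff's inequality.

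By Lemma~\ref{lem:mu}, $P(v\in S)\le n^{-0.96}$. This bound persists if the edges inside a bounded set of vertices are disregarded. Hence $\Ex|S|\le n^{0.04}$, and the expected number of paths violating (P2) is $O(n(10\mu)^Ln^{-1.92})$.

The probability that (P3) fails is at most
\[
\sum_{u\le n^{1-a/4}}\left[\frac{en}u\left(\frac{30\mu u}n\right)^{1+\eta}\right]^u\le\sum_{u\ge1}n^{-a\eta u/5}.
\]

Finally, condition on $S$ and $G_1$. It is likely that $|S|\le n^{0.1}$, that $\Delta(G_1)\le30\mu$, and that $G_1$ has at most $n^{\lambda/2}$ cycles shorter than $L$. The number of reserve arcs with a given tail is then Poisson with mean at least $0.48\beta\log n$. So vertices are poor independently, each with probability at most $n^{-\lambda}$. The expected numbers of paths and cycles violating (P4) are at most $n(60\mu)^Ln^{-2}$ and $Ln^{-\lambda/2}$. Markov's inequality completes the proof.
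\end{proof}

We never condition on (P1)--(P3). They serve only to show that certain deterministic steps can be carried out. By (P1), all edges used below belong to $G_{(k)}$.

\subsection{Finding matchings with few bicolored cycles}\label{sec:bulk}

\subsubsection{Almost perfect matchings}

\begin{lemma}\label{lem:bulk}
It is likely that $G(\mu_1)$ contains edge-disjoint matchings $M_1,\dots,M_k$ with at most $n^{1-a}$ bicolored cycles and $\sum_j(n-2|M_j|)\le n^{1-a}$.
\end{lemma}

We first extract an almost regular digraph by the deferred acceptance procedure of Gale and Shapley~\cite{GaSh}. Its advantage is that the result is invariant under many switchings.

\begin{proof}
Let $\kappa=\lfloor\mu/2-D/10\rfloor$, $d=D/1000$, and $\theta=n^{-2a}$. Then $\kappa\ge\mu/3$ and $2\kappa\ge k$. Each vertex is the tail of $\Po(\mu_1/2)$ arcs of the main layer, with independent uniform heads. Extend these arcs to an infinite list by adding independent dummy arcs. Give every entry an independent uniform \emph{priority} in $[0,1]$.

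We proceed in rounds. In each round, a vertex that is the tail of $j$ currently held arcs proposes the next $\kappa-j$ entries of its list. Each vertex then holds the $\kappa$ arcs of highest priority that have been proposed to it so far, or all of them if there are fewer. It rejects the others. The \emph{deficit} is $\kappa n$ minus the number of held arcs, and it never increases. We stop when it is at most $\theta n$. Let $H$ be the final set of held arcs.

\begin{claim}\label{cl:proposals}
It is likely that at most $(\kappa+2d)n$ proposals are made, and that $H$ has at most $n^{1-\lambda}$ dummy arcs.
\end{claim}

\begin{proof}
In the order in which they are made, the proposals have independent uniform heads and priorities. Extend this sequence indefinitely. Let $q=4d/\kappa$ and $m=\kappa+10d$. By Chernoff's inequality, each of the following has probability at most $n^{-4\lambda}$ for a given vertex $v$:
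\begin{enumerate}[(a)]
\item $v$ receives fewer than $\kappa-d/2$ of the first $\kappa n$ proposals;
\item $v$ receives fewer than $\kappa$ of the first $(\kappa+d)n$ proposals;
\item among the first $(\kappa+2d)n$ proposals, $v$ receives at least $\kappa$ of priority above $q$;
\item more than $6d$ of the first $m$ entries in the list of $v$ have priority at most $q$;
\item one of the first $m$ entries in the list of $v$ is a dummy.
\end{enumerate}
It is therefore likely that each of these holds for at most $n^{1-2\lambda}$ vertices. It is also likely that no vertex receives more than $10\mu$ of the first $(\kappa+2d)n$ proposals.

By (a), the deficit after the first round is at most $dn$, so each later round has at most $dn$ proposals. By (b), no round starts after $(\kappa+d)n$ proposals have been made. This proves the first assertion.

A rejected arc either has priority at most $q$ or has a head satisfying (c). If $v$ makes more than $m$ proposals, then more than $10d$ of its first $m$ were rejected. So $v$ satisfies (d), or it has proposed to a vertex satisfying (c). Together with (e), this shows that only $O(\mu n^{1-2\lambda})$ vertices propose a dummy arc. Each of them is the tail of at most $\kappa$ arcs of $H$.
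\end{proof}

Let $\mathcal E$ be the event that at most $(\kappa+2d)n$ proposals are made. On $\mathcal E$ there are at most $R=2\kappa/\theta$ rounds. Outside $\mathcal E$, we take all matchings below to be empty.

View $H$ as a bipartite multigraph between tails and heads, and choose a proper edge coloring of it with $\kappa$ colors uniformly at random. Each color class is a disjoint union of directed paths and cycles on $V$, and has at least $(1-\theta)n$ arcs. Delete each arc independently with probability $\theta$. In each color, consider every remaining component that has an arc and is not an odd cycle. Give its arcs the signs $+$ and $-$ alternately, choosing independently and uniformly between the two ways of doing so. The arcs with a given color and sign form a matching on $V$. We have thus defined $2\kappa$ matchings.

\begin{claim}\label{cl:few}
On $\mathcal E$, each color has $O(\kappa\theta n)$ arcs without a sign, and each pair of the $2\kappa$ matchings forms $O(\kappa\theta n)$ cycles, both in expectation.
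\end{claim}

\begin{proof}
Label arcs by their positions in the lists, and let the class of an arc be the round in which it was proposed. Take two arcs of $H$ in the same class, and exchange their heads together with their priorities. This preserves the distribution of the lists. Every vertex receives the same priorities in the same rounds as before, so exactly the same entries are proposed and rejected. In particular, $\mathcal E$ and the classes are preserved.

If the two arcs have the same color, the coloring remains proper. By Lemma~\ref{lem:Kempe}, applied to the deletion of both arcs, its probability changes by a factor of at most $\kappa^4$. If the arcs also have the same sign, the signs still alternate. The number of signed components changes by at most one, which costs a further factor of at most $2$. No other arc changes.

We may therefore apply Lemma~\ref{lem:switching} with $K=2\kappa^4$, $\ell=\theta^{-2}$, and $h=\theta^2n$. Its bound is $O(\kappa\theta n)$.

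First apply it to the colored graph before deletions. Here $M$ is a color class, and $M'$ joins the tail copy of each vertex to its head copy. This bounds the number of arcs on directed cycles of length at most $\ell$ in that color. A longer cycle survives the deletions with probability at most $e^{-1/\theta}$. The first assertion follows.

Next apply it to two of the $2\kappa$ matchings. At most $n/\ell$ of their cycles are not short, which gives the second assertion.
\end{proof}

A vertex with a signed incoming arc and a signed outgoing arc in some color is covered by both matchings of that color. Delete the dummy arcs, and all arcs on pairs of vertices joined by more than one arc of the main layer. The expected number of the latter is $O(\mu^2)$. Keep any $k$ of the matchings. As $\kappa^3\theta n\le n^{1-1.5a}$, the lemma follows from the two claims and Markov's inequality.
\end{proof}

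\subsubsection{Completing the matchings}\label{sec:complete}

\begin{lemma}\label{lem:perfect}
It is likely that $G_1$ contains edge-disjoint perfect matchings $M_1,\dots,M_k$ with at most $n^{1-0.9a}$ bicolored cycles. They can be chosen without looking at the reserve.
\end{lemma}

\begin{proof}
Start with the matchings of Lemma~\ref{lem:bulk} and complete them in turn. While working on $M_j$, call an edge of $G_0$ \emph{available} if it lies in no other current matching. Every vertex has an available edge, and every vertex outside $S$ has at least $\beta D$.

If $x\in S$ is uncovered, add an available edge $xy$ to $M_j$ and remove the previous edge at $y$, if there is one. By (P2), this uncovers no vertex of $S$. So we may assume that $S$ is covered.

Split the time interval of the boosters into $n^{1-a}$ equal parts, one for each augmentation. Let $x$ and $x'$ be uncovered. We grow vertex-disjoint alternating trees from them, with sets of leaves $X_t,X_t'\subseteq V\setminus S$ of size $2^t$. We start with $X_0=\{x\}$ and $X_0'=\{x'\}$.

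Suppose that $101\cdot2^t\le n^{1-a/4}$. By (P2), every vertex has at most two neighbors in $S\cup M_j(S)$. By (P3), the available edges from $X_t$ therefore reach at least $100\cdot2^t$ vertices outside $S\cup M_j(S)$. If one of these, other than $x$, is uncovered, we have an augmenting path. Otherwise, choose $2^{t+1}$ of them on distinct edges of $M_j$ used by neither tree, and let $X_{t+1}$ consist of their partners. This is possible because the trees have at most $16\cdot2^t$ vertices up to level $t+1$. Define $X'_{t+1}$ in the same way.

If no augmenting path appears, we finish with at least $n^{2-a/2}/10^5$ pairs in $X_t\times X_t'$. At most $kn$ of them lie in current matchings. Each of the others completes an augmenting path. It appears in the next part of the boosters independently, with probability at least $n^{a-2}$. So w.o.p.\ one of them appears.

In total we add $O(n^{1-a}\log n)$ edges. Each of them lies on fewer than $k$ bicolored cycles, and every new bicolored cycle contains one of them.
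\end{proof}

\subsubsection{Marking an edge on every cycle}

\begin{lemma}\label{lem:marking}
Assume (P1)--(P4), and let $M_1,\dots,M_k$ be as in Lemma~\ref{lem:perfect}. For all $i<j$, one can mark an edge of $M_i$ on every cycle of $M_i\cup M_j$, so that the marked edges are pairwise disjoint and all their ends are good.
\end{lemma}

\begin{proof}
The \emph{trace} of a bicolored cycle is the cycle itself if it has at most $n^{a/2}$ vertices. Otherwise it is a fixed subpath with $n^{a/2}$ vertices. We show that every nonempty family of traces has a member containing three consecutive good vertices that lie on no other member. These span an edge of each of the two matchings. We can then mark the required one, remove that trace from the family, and repeat.

Let $U$ be the union of the family and let $v$ be its number of vertices. Then $v\le n^{1-a/4}$. A vertex lies on at most $k^2$ traces, so at most $2k^2v/n^{a/2}\le\eta v$ vertices are ends of traces. Call a vertex \emph{bare} if it has degree two in $U$ and is not such an end. Its two edges determine a bicolored cycle, so a bare vertex lies on exactly one trace.

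By (P3), $\sum_x(\deg_U(x)-2)\le2\eta v$. It follows that at most $4\eta v$ vertices are not bare, and that their degrees sum to at most $11\eta v$. The bare vertices therefore induce a union of cycles and at most $5.5\eta v$ paths. So they contain either a path with $L$ vertices or a whole bicolored cycle with fewer than $L$ vertices.

By (P2) and (P4), such a path has at most $L/10$ vertices that are not good. Such a cycle has at least four vertices, of which at most one is not good. In both cases there are three consecutive good vertices.
\end{proof}

\subsection{Making one matching Hamiltonian with all the others}\label{sec:repair}

We now expose the reserve, one batch at a time. We maintain a set of \emph{spent} vertices. It contains all vertices that are not good and all vertices with an exposed batch, and possibly others. An edge of a matching is \emph{free} if neither of its ends is spent. The first batch of a vertex is used unless we say otherwise.

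\begin{prop}\label{prop:repair}
Let $M$ be a perfect matching of $K_n$, and let $F_1,\dots,F_k$ be edge-disjoint perfect matchings of $K_n$, where $k\le n^\varepsilon$. Let $X\subseteq M$ have at most $n^{1-0.8a}$ edges and contain an edge of every cycle of every $M\cup F_i$. Suppose that at most $n^{1-c/2}$ vertices are spent, and that the vertices of $X$ are spent but are good and have unexposed batches.

Then, with probability at least $1-n^{-\gamma/3}$, we can find a perfect matching $M'$, made of edges of $M$ and of the reserve, such that every $M'\cup F_i$ is a Hamilton cycle. At most $n^{1-0.9c}$ further vertices are spent, and no batch of a previously spent vertex outside $V(X)$ is exposed.
\end{prop}

\subsubsection{Joining vertices by paths}

A family of \emph{cells} is a family of disjoint sets of unspent vertices, either all of size one or all of size two. A path \emph{through cells} starts at a vertex, enters a cell along a reserve edge, and leaves it along another reserve edge. It continues in this way until it reaches its last vertex. It leaves a cell of size two from the vertex at which it did not enter.

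\begin{lemma}\label{lem:connect}
Suppose that the cells cover all but $n^{1-c/4}$ vertices. Let $\Gamma$ be a graph on the cells with maximum degree at most $n^{2c}$. Let $Y$ be an even set of at most $n^{1-a/2}$ vertices outside the cells, each with an unexposed batch.

W.o.p.\ we can pair up the vertices of $Y$ by disjoint paths, each through at least $2$ and at most $2\log_2n$ cells. We spend a $\Gamma$-independent family of at most $n^{1-3c}$ cells, which includes those on the paths. We expose only one batch at each vertex of $Y$ and batches in these cells. Moreover:
\begin{enumerate}[(i)]
\item If $|Y|=2$, then the path passes through an even number of cells.
\item If $\Gamma$ has no edges, then, given the pairing and the lengths of the paths, their cells form a uniformly random sequence of distinct directed cells.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T=n^{1-4c}$. Every unpaired vertex of $Y$ is the root of a complete binary tree. All these trees have the same depth, initially zero, and their leaves have unexposed batches.

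While the total number of leaves is less than $T$, we add a level to all trees as follows. For each leaf in turn, expose its batch. Take the first two heads that lie in cells neither used nor $\Gamma$-adjacent to a used cell, counting a cell as used as soon as it is taken. The exit vertices of these two cells become leaves.

The number of leaves never exceeds $2T$, so we use at most $2T\log_2n\le n^{1-3c}$ cells. Each head is thus unsuitable with conditional probability $O(n^{-c/4})$. Since $\Lambda=\Omega(\log n)$, w.o.p.\ every leaf gets two children.

When there are at least $T$ leaves, choose an unpaired root. Expose the batches of its leaves, and look for an arc to a leaf of another tree. The chosen tree has at least $T/|Y|\ge n^{a/2-4c}$ leaves, and the other trees have at least $T/2$. So we fail with probability at most $\exp(-n^{a/2-8c}/2)$. The first such arc completes a path between two roots. Discard their two trees and continue, adding a level whenever it is needed.

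Assertion (i) holds because the two trees have equal depth. For (ii), consider the permutations of $V$ that permute the cells and fix all other vertices. They preserve the distribution of the batches. If $\Gamma$ has no edges, they also commute with the procedure, which never looks at the labels of cell vertices. Finally, they act transitively on the sequences of distinct directed cells of a given length.
\end{proof}

\subsubsection{Switches}\label{sec:switches}

A \emph{switch} is an even cycle $z_1\dots z_{2r}$, with $r\ge2$. Its two \emph{states} are
\[
A=\{z_1z_2,z_3z_4,\dots,z_{2r-1}z_{2r}\}\quad\text{and}\quad B=\{z_2z_3,z_4z_5,\dots,z_{2r}z_1\}.
\]
An \emph{$i$-link} between two vertices is a path whose edges alternate between $F_i$ and reserve edges, and whose first and last edges are in $F_i$. Its reserve edges will always belong to our matching, so the link behaves like a single edge of $F_i$.

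A switch is \emph{neutral} for $i$ if it comes with disjoint $i$-links between $z_t$ and $z_{2r+2-t}$ for $2\le t\le r$. In either state, the switch and these links form one path from $z_1$ to $z_{r+1}$, on the same vertex set. Indeed, the switch vertices are visited in the order $z_1,z_2,z_{2r},z_{2r-1},z_3,z_4,\dots$ in state $A$, and in the reflected order in state $B$.

A switch is \emph{active} for $i$ if it has the same links except the one for $t=2$. In state $A$ we then get two paths: the edge $z_1z_2$, called the \emph{port}, and a path from $z_{2r}$ to $z_{r+1}$, called the \emph{spine}. In state $B$ we get the edge $z_1z_{2r}$ and a path from $z_2$ to $z_{r+1}$. Hence, if the port and the spine lie on different cycles, flipping the switch from $A$ to $B$ merges these cycles.

Let $W=\lceil n^\gamma\rceil$. An \emph{absorber} has, for each $i$, $W$ switches that are active for $i$ and neutral for all other indices. Their ports are the \emph{$i$-ports}. It also has $W-1$ further $i$-links that join the spines of these switches into one path. Links are disjoint from each other and from the switches, except at their ends. Let $Q$ be the matching formed by the reserve edges of all links and by state $A$ of all switches.

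\begin{lemma}\label{lem:flip}
Let $M^*\supseteq Q$ be a perfect matching such that, for each $i$, every cycle of $M^*\cup F_i$ contains an $i$-port. Then some of the switches can be flipped so that the resulting matching forms a Hamilton cycle with every $F_i$.
\end{lemma}

\begin{proof}
Fix $i$. The spines of the switches active for $i$ all lie on one cycle of $M^*\cup F_i$. Choose an $i$-port on each other cycle, and flip the corresponding switches one at a time. Each flip merges one more cycle into the cycle that contains the remaining spines. These flips do not change the vertex sets of the cycles for any other index.
\end{proof}

\subsubsection{Proof of Proposition~\ref{prop:repair}}

It suffices to construct an absorber and a matching $M^*$ as in Lemma~\ref{lem:flip}. We do so in four steps, each of which spends at most $n^{1-c}\log^3n$ vertices. In particular, at most $2n^{1-c/2}$ vertices are spent at any time.

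\medskip\noindent{\bf Step 1: Planting the absorber.}
Measure distances in $M\cup F_1\cup\dots\cup F_k$. In this step we allow only cells at distance more than $6$ from all spent vertices, and $\Gamma$ joins cells at distance at most $6$. Balls of radius $8$ have $n^{O(\varepsilon)}$ vertices, so the assumptions of Lemma~\ref{lem:connect} on the cells and on $\Gamma$ hold.

To build a switch, spend an allowed vertex $z$. W.o.p.\ its second batch has an arc to an allowed vertex $z'$, which we also spend. Apply Lemma~\ref{lem:connect} with $Y=\{z,z'\}$ and cells of size one. By assertion (i), the resulting path and $zz'$ form an even cycle. We regard $z$ and $z'$ as used cells too.

To build an $i$-link between switch vertices $x$ and $y$, apply the lemma with $Y=\{F_i(x),F_i(y)\}$ and with edges of $F_i$ as cells, and spend $Y$. These two vertices are unspent beforehand. Indeed, used cells are far from each other and from the initially spent vertices, the $F_i$ are edge-disjoint, and each switch vertex is an end of at most one $i$-link.

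After at most $n^{2\gamma}$ applications, we w.o.p.\ have an absorber with $|V(Q)|\le n^{2\gamma}$.

Next, $Q\cup F_i$ has no cycle. Every edge of $Q$ on a $j$-link with $j\ne i$ has an end $y$ in a cell of that link. The only vertex of $V(Q)$ at distance one from $y$ is $F_j(y)$, so $F_i(y)\notin V(Q)$. Such an edge thus lies on no cycle. The switches and the $i$-links form the paths described in Section~\ref{sec:switches}. The $F_i$-partners of the ends of these paths are outside $V(Q)$.

Remove from $M$ the edges of $X$ and all edges that meet $V(Q)\cup\bigcup_iF_i(V(Q))$. Add $Q$, and call the resulting matching $M^-$. The set $Y$ of vertices uncovered by $M^-$ is even and has size at most $n^{1-a/2}$. Its vertices outside $V(X)$ lie within distance $3$ of a cell of the absorber and are not in $V(Q)$, so they are unspent. Thus all vertices of $Y$ have unexposed batches. We spend them.

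Each $M^-\cup F_i$ is a union of paths. A cycle avoiding $Q$ would be a cycle of $M\cup F_i$ with no edge of $X$. A cycle meeting $Q$ would lie in $Q\cup F_i$, because the vertices of $F_i(V(Q))\setminus V(Q)$ are uncovered. Note also that every $i$-port is the middle edge of a component of $M^-\cup F_i$ with three edges.

No edge of $Q$ is removed in the remaining steps.

\medskip\noindent{\bf Step 2: Making all cycles long.}
Let $\ell=\lceil n^c\rceil$. The \emph{$i$-ray} of a vertex $y$ is the path with $2\ell$ edges in $M^-\cup F_i$ that starts with $yF_i(y)$, if there is one. Call $y$ \emph{clear} if all its $k$ rays exist and each has at least $\ell/2$ free edges of $M^-$.

For each $i$, an edge of $M^-$ lies on at most $2\ell$ of the $i$-rays, and at most $\ell|Y|$ vertices have no $i$-ray. So at most $k(\ell|Y|+8n^{1-c/2})$ vertices are not clear.

Take as cells the free edges of $M^-$ with both ends clear. Join two cells in $\Gamma$ if one lies on a ray of a vertex of the other, so that $\Delta(\Gamma)\le4k\ell$. Apply Lemma~\ref{lem:connect} to $Y$, and augment $M^-$ along the paths. This gives a perfect matching $M^{(2)}$.

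Call the rays of vertices in the cells of these paths \emph{special}. As the spent cells are $\Gamma$-independent, every special $i$-ray is a path of $M^{(2)}\cup F_i$ that still has $\ell/2$ free edges. Every cycle of $M^{(2)}\cup F_i$ has a new edge, and every new edge has an end in one of these cells. So every cycle contains a special $i$-ray. Likewise, on leaving an $i$-port in either direction we traverse one edge of $F_i$, one new edge, and then a special $i$-ray. This ray contains no $i$-port.

\medskip\noindent{\bf Step 3: Shuffling.}
Take as cells all free edges of $M^{(2)}$. Start from a uniformly random directed cell. Repeatedly expose the batch of the current exit vertex and move to the first unused cell that it hits. W.o.p.\ this yields a path through $\lceil n\log^2n/\ell\rceil$ cells, which we spend. Join the two ends of the path by Lemma~\ref{lem:connect}, using the remaining cells and an edgeless $\Gamma$.

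We obtain a cycle that alternates between a set $J$ of cells and a set $N$ of reserve edges. Let $M^{(3)}=(M^{(2)}\setminus J)\cup N$. The symmetry argument in Lemma~\ref{lem:connect}(ii) applies to this entire step. Hence, given $|J|$, the set $J$ is uniform. Given $J$, the matching $N$ is uniform among the perfect matchings on $V(J)$ that form a single cycle with $J$.

\begin{claim}\label{cl:shuffle}
Let $\sigma=1/\lceil\sqrt W\rceil$. W.o.p.\ the following hold for each $i$. The graph $M^{(3)}\cup F_i$ has at most $\log^2n$ cycles, and each has an edge of $N$. When its $i$-ports are deleted, every component has at most $9\sigma n$ vertices.
\end{claim}

\begin{proof}
W.o.p.\ $J$ meets every special ray. W.o.p.\ it also meets every path of $M^{(2)}\cup F_i$ with $n^{1-c/4}$ vertices, since such a path has at least $n^{1-c/4}/3$ free edges. Fix such a set $J$. Deleting it splits $M^{(2)}\cup F_i$ into paths, which we call \emph{pieces}. Each piece has at most $n^{1-c/4}$ vertices, and the $W$ $i$-ports lie in different pieces.

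The pieces define a perfect matching on $V(J)$. By Lemma~\ref{lem:uniform}(i), it suffices to prove the claim when $N$ is a uniformly random perfect matching on $V(J)$, since the conditioning multiplies probabilities by at most $n$. The bound on the number of cycles is then Lemma~\ref{lem:uniform}(ii).

List the pieces as in Lemma~\ref{lem:uniform}(iii). We may generate this order by giving the pieces independent uniform labels in $[0,1]$. Divide $[0,1]$ into intervals of length $\sigma$. W.o.p.\ every interval contains the label of a piece with an $i$-port. By Chernoff's inequality and $\gamma\ll c$, w.o.p.\ the pieces with labels in any one interval have at most $2\sigma n$ vertices in total.

A run of consecutive pieces without $i$-ports thus has at most $4\sigma n$ vertices. After the ports are deleted, a component consists of at most two such runs and parts of at most two further pieces.
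\end{proof}

\noindent{\bf Step 4: Breaking the cycles without ports.}
For each $i$, choose an edge of $N$ on every cycle of $M^{(3)}\cup F_i$ that has no $i$-port. Let $X'$ be the set of chosen edges, so that $|X'|\le k\log^2n$. The second batches of their ends are unexposed. Remove $X'$ and apply Lemma~\ref{lem:connect} to $V(X')$. We use these second batches, the free edges of $M^{(3)}$ as cells, and an edgeless $\Gamma$. Augmenting along the paths gives a perfect matching $M^*\supseteq Q$.

Call the components of $M^{(3)}\cup F_i$ with the $i$-ports deleted the \emph{$i$-segments}. The paths pass through $O(k\log^3n)$ uniformly random cells. Consider the event that, for some $i$, one of these cells shares an $i$-segment with another of them or with an edge of $X'$. By Claim~\ref{cl:shuffle}, its probability is
\[
O(k^3\sigma\log^6n)=o(n^{-\gamma/3}).
\]

Suppose that it does not occur, and let $C$ be a cycle of $M^*\cup F_i$. If $C$ has no new edge, then it is a cycle of $M^{(3)}\cup F_i$ avoiding $X'$, so it has an $i$-port. Otherwise $C$ contains a vertex $y$ of a cell on the new paths. The $i$-segment of $y$ has no edge of $X'$, so it is not a cycle. It is therefore a path whose ends lie in $i$-ports. No edge of it has been removed other than the cell of $y$. Following it from $y$, we see that $C$ contains an $i$-port. Lemma~\ref{lem:flip} now completes the proof. \qed

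\subsection{Finishing the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $M_1,\dots,M_k$ and the marked edges from Lemmas~\ref{lem:perfect} and~\ref{lem:marking}. These depend on the reserve only through the set of good vertices. Spend the ends of all marked edges and all vertices that are not good.

For $j=1,\dots,k$, we replace $M_j$ by a perfect matching that forms a Hamilton cycle with each of the other $k-1$ current matchings. At the start of stage $j$, every pair containing an index smaller than $j$ forms a Hamilton cycle, and all other pairs are unchanged. In particular, the current matchings are edge-disjoint.

Let $X$ consist of the marked edges of $M_j$ and one free edge of $M_j$, whose ends we spend. Then $X$ meets every cycle of $M_j\cup M_i$ for every $i\ne j$, and its vertices have unexposed batches. The number of spent vertices is at most
\[
n^{0.1}+n^{1-\lambda/2}+2n^{1-0.9a}+k(n^{1-0.9c}+2)\le n^{1-c/2}.
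\]
So Proposition~\ref{prop:repair} supplies the replacement. All $k$ stages succeed with probability at least $1-kn^{-\gamma/3}$. The final matchings form a Kotzig family in $G_{(k)}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:given}]
Carry out Section~\ref{sec:split} and Lemma~\ref{lem:perfect} for minimum degree one. A.a.s.\ this gives a perfect matching $M\subseteq G_{(1)}$ and an unexposed reserve, with at most $2n^{1-\lambda/2}$ vertices that are not good.

The distribution of $G_{(1)}$ is invariant under relabeling, so we may relabel all these objects by an independent uniform permutation of $V$. Then $M$ is a uniformly random perfect matching. By Lemma~\ref{lem:uniform}(ii), w.o.p.\ each $M\cup F_i$ has at most $\log^2n$ cycles.

Let $X$ contain one edge of $M$ from each of these cycles, chosen as a function of $M$ alone. Given $M$, each edge of $X$ is the image of a uniformly random edge of the original matching. So the probability that $X$ has a vertex that is not good is $O(kn^{-\lambda/2}\log^2n)=o(1)$. Spend $V(X)$ and all vertices that are not good, and apply Proposition~\ref{prop:repair}.
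\end{proof}

\end{document}
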